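# Motivic Multiple T-Values: Half of the Galois Generators, and the Layer of Maximal Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko and Tsumura conjectured that every multiple zeta value is a rational combination of multiple T-values (MTVs), and they observed a Fibonacci-type recurrence for the dimensions in even weight. We determine the algebra of motivic MTVs exactly, in all weights and depths, on a subgroup of the motivic Galois group with free generators in weights 1, 3, 7, 11, 15, …. Both predictions hold on this subgroup. We then compute the layer of maximal depth of the full algebra of motivic MTVs modulo ζ(2). It is counted by ordered forests of binary trees. Consequently the weight–depth generating series of MTVs is not rational, nor even D-finite, so no formula of Broadhurst–Kreimer type exists for them.

## 1. Introduction and Notations

The spaces spanned by Euler's sums and their variants usually have rational dimension series. For multiple zeta values (MZVs) this was predicted by Zagier and proved motivically by Brown [1]. For alternating MZVs, or Euler sums, it is a theorem of Deligne [3]. The depth refinements proposed by Broadhurst and Kreimer are rational as well. We show that multiple T-values behave differently.

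### 1.1. Multiple T-values

For positive integers $k_1,\dots,k_r$ with $k_r\ge2$, Kaneko and Tsumura [7] defined
$$T(k_1,\dots,k_r)=2^r\sum_{\substack{0<m_1<\dots<m_r\\ m_i\equiv i \bmod 2}}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.$$
These numbers are the convergent iterated integrals of $dt/t$ and $2dt/(1-t^2)$ over $[0,1]$. Experiments in [7], and by Xu and Zhao [14] in their study of multiple mixed values, suggest that
$$\mathsf{MZV}\subseteq\mathsf{MTV},\qquad \dim\mathsf{MTV}_w=\dim\mathsf{MTV}_{w-1}+\dim\mathsf{MTV}_{w-2}\quad(w\text{ even}).\tag{1.1}$$
Murakami [10] proved the analogous inclusion for Hoffman's multiple $t$-values. Xu and Zhao [15] studied which individual MTVs are MZVs, and Chapoton [2] proposed a guess for the dimensions.

### 1.2. The $f$-alphabet

Let $\mathcal A$ be the algebra of motivic Euler sums modulo $\zeta(2)$. Let $\mathcal T,\mathcal Z\subset\mathcal A$ be the subalgebras spanned by MTVs and by MZVs. We use the following results of [3, 4]; see also [6].

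We have $\mathcal A=\mathcal O(U)$, where $U$ is the unipotent Galois group of mixed Tate motives over $\mathbb Z[1/2]$. Its graded Lie algebra $\mathfrak u$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$. A choice of generators identifies $\mathcal A$ with the shuffle algebra on the dual letters $f_1,f_3,f_5,\dots$. Elements of $\mathcal Z$ do not involve $f_1$. The filtration of $\mathcal A$ by the depth of Euler sums is the filtration by the length of $f$-words.

We write $F\cdot G$ for the shuffle product and $Ff_k$ for concatenation. The derivation $\partial_k$ deletes a final letter $f_k$ and kills all other words.

**Definition 1.1.** Let $I$ be a set of odd integers $\ge3$, and let $R$ be $\mathbb Q$ or $\mathbb Z_{(2)}$. Define $\Lambda=\bigoplus_w\Lambda_w$ recursively by $\Lambda_0=R$ and
$$\Lambda_w=\mathfrak c_{w-1}f_1\oplus\bigoplus_{k\in I}\Lambda_{w-k}f_k,\qquad \mathfrak c=\Lambda^{\rm odd}\cdot\Lambda .\tag{1.2}$$
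Here $\Lambda^{\rm odd}$ is the part of odd weight. For $R=\mathbb Q$, we write $\mathcal K$ for $\Lambda$ when $I=\{3,5,7,\dots\}$, and $\mathcal K'$ when $I=\{3,7,11,\dots\}$.

### 1.3. Main results

Let $\mathrm{pr}$ be the map that sets $f_5=f_9=f_{13}=\dots=0$. It is restriction to the subgroup of $U$ generated by $\sigma_1,\sigma_3,\sigma_7,\sigma_{11},\dots$.

**Theorem 1.2.** *The generators $\sigma_k$ can be chosen so that $\mathrm{pr}(\mathcal T)=\mathcal K'$. In particular $\mathrm{pr}(\mathcal Z)\subseteq\mathrm{pr}(\mathcal T)$, and the numbers $b_w=\dim\mathrm{pr}(\mathcal T_w)$ satisfy*
$$b_w=b_{w-1}+b_{w-3}+b_{w-7}+b_{w-11}+\cdots\qquad(w>0\text{ even}).$$

These are the two predictions (1.1) for this subgroup. Indeed, once the powers of $\zeta(2)$ are removed, the recurrence in (1.1) takes the displayed form with one term for every generator of $\mathfrak u$.

The second theorem concerns $\mathcal T$ itself and involves no choices. Let
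$$W(q)=q+\tfrac12\big(W(q)^2+W(q^2)\big)=q+q^2+q^3+2q^4+3q^5+6q^6+\cdots\tag{1.3}$$
be the Wedderburn–Etherington series, which counts unordered binary trees by leaves. Put $\sum_n\ell_nq^n=1/(1-W(q))$. Let $d_{w,r}$ be the dimension of the depth $r$ graded piece of $\mathcal T_w$, for the filtration induced from $\mathcal A$.

**Theorem 1.3.** *We have $d_{w,r}=0$ for $r>w/2$, and*
$$d_{4n,2n}=d_{4n-1,2n-1}=\ell_n\qquad(n\ge1).$$
*The series $\sum d_{w,r}s^wt^r$ is not D-finite.*

We do **not** prove (1.1) in full, and Theorem 1.2 does not by itself express a new real MZV through MTVs. Remark 3.2 shows where the method stops.

Section 2 derives differential equations for the generating series of MTVs. Section 3 constructs generators with a known reduction modulo 2. Section 4 proves Theorem 1.2, and Section 5 computes the dimensions.

Reduction modulo 2 goes back to Deligne [3] and Brown [1]. The recursion in Section 3 adapts a construction of Sharifi [12]. Coordinates in characteristic 2 like those of Section 4 appear in the recent proof of the Deligne–Drinfeld conjecture [11, 13]. The trees in Theorem 1.3 are those that McLachlan and Murua [9] found in the Lie algebra of classical mechanics, with $\sigma_1$ and $\sigma_3$ in the roles of kinetic and potential energy.

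## 2. The Generating Series of Multiple T-Values

### 2.1. The algebra $\Lambda$

**Lemma 2.1.**

1. *$\Lambda$ is an algebra, graded by the number of occurrences of each letter.*
2. *The ideal $\mathfrak c$ is generated by the elements $Gf_k$ with $k\in I$ and $G\in\Lambda$ of even weight.*
3. *If $R=\mathbb Q$, then $\Lambda$ is a polynomial algebra on multihomogeneous generators.*

*Proof.* Part 1 follows from the Leibniz rule by induction on the weight.

For part 2, by (1.2) it suffices to treat $Ff_1$ with $F\in\mathfrak c$ of even weight. By induction we may take $F=(Gf_k)\cdot H$, with $G$ of even weight and $H$ of odd weight. Then $Hf_1\in\Lambda$ has even weight, and
$$Ff_1=(Gf_k)\cdot(Hf_1)-\big(G\cdot(Hf_1)\big)f_k .$$

For part 3, note that $\Lambda$ is stable under all $\partial_k$. So its annihilator in the enveloping algebra $\mathcal U$ of $\mathfrak u$ is a right ideal. This ideal meets $\mathfrak u$ in a Lie subalgebra $\mathfrak h$. We obtain a surjection of coalgebras from $\mathcal U/\mathfrak h\mathcal U\cong\mathrm{Sym}(\mathfrak u/\mathfrak h)$ onto the graded dual of $\Lambda$. It is injective on primitive elements, hence injective. ∎

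### 2.2. The Galois action

Let $e_0,e_1,e_{-1}$ be dual to $dt/t$, $dt/(1-t)$, $-dt/(1+t)$. A bar denotes the exchange $e_1\leftrightarrow e_{-1}$. Let $\Phi\in\mathcal A\langle\langle e_0,e_1,e_{-1}\rangle\rangle$ be the generating series of iterated integrals from 0 to 1, with the leftmost letter nearest to 1.

By [4, §5], an element $g\in U$ acts on the de Rham path space by
$$P\longmapsto\Phi_g\,P\big(e_0,\ \Phi_g^{-1}e_1\Phi_g,\ \bar\Phi_g^{-1}e_{-1}\bar\Phi_g\big).\tag{2.1}$$
Thus $\sigma\in\mathfrak u$ acts by $\rho(\psi_\sigma)$ for a Lie polynomial $\psi_\sigma$. Here $\rho(\psi)P=\psi P+D_\psi P$, and $D_\psi$ is the derivation with
$$D_\psi e_0=0,\qquad D_\psi e_1=[e_1,\psi],\qquad D_\psi e_{-1}=[e_{-1},\bar\psi].$$
The commutator of these operators corresponds to the Ihara bracket
$$\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi+[\psi,\psi'].$$
We normalize $\psi_{\sigma_1}=e_{-1}/2$ and put $e_+=(e_1+e_{-1})/2$.

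Define
$$Z(a,b)=e^{f_1b/2}\,\Phi(a,b,-b),\qquad u=Z^{-1}bZ,\qquad v=u(a,-b),\qquad c=\tfrac12(u+v).$$
The series $Z$ is group-like and has no linear term, so its coefficients span $\mathcal T$. The series $c$ is the part of $u$ of even degree in $b$. Differentiating the group law given by (2.1), we get
$$\partial_kZ=Z\,\psi_{\sigma_k}(a,u,v)\quad(k\ge3),\qquad\partial_1Z=Zc,\qquad\partial_1c=0.\tag{2.2}$$
The last identity holds because $\partial_1u=[u,c]$ and $\partial_1v=[v,c]$.

In $\mathcal A$, an iterated integral depends only on its end points, with tangent vectors taken up to sign. Compute the series from 0 to $\infty$ once through 1 and once through $-1$, using the maps $t\mapsto\pm t^{\pm1}$. This gives the octagon relation (cf. [5])
$$\Psi:=Z(-a,b)^{-1}Z(a,b)=Z(-a,-b)^{-1}Z(a,-b).$$
The automorphism $(-1)^{\rm weight}$ of $\mathcal A$ sends $Z(a,b)$ to $Z(-a,-b)$. By the octagon relation it sends $c$ to $-\Psi c\Psi^{-1}$. So the part of $c$ with coefficients of even weight is
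$$c^{\rm ev}=\Big[c,\frac{\Psi-1}2\Big]\Psi^{-1},\qquad\text{where}\quad\frac{\Psi-1}2=Z(-a,b)^{-1}\,\frac{Z(a,b)-Z(-a,b)}2 .\tag{2.3}$$

**Proposition 2.2.** *Suppose that $\psi_{\sigma_k}\in R\langle e_0,e_1,e_+\rangle$ for all $k\in I$, and set $f_k=0$ for $k\notin I\cup\{1\}$. Then the coefficients of $Z$ lie in $\Lambda$, and those of $c$ lie in $\mathfrak c$. In particular $\mathcal T\subseteq\mathcal K$.*

*Proof.* Suppose that the coefficients of $Z$ of weight $<w$ lie in $\Lambda$. Then the same holds for $u$, $c$ and $(\Psi-1)/2$. The odd-weight coefficients of $c$ lie in $\mathfrak c$ by definition. By (2.3), each even-weight coefficient of $c$ is a $\Lambda$-combination of coefficients of $c$ of smaller weight. So all coefficients of $c$ of weight $<w$ lie in $\mathfrak c$. Now (2.2) and (1.2) give the claim for $Z$ in weight $w$. ∎

## 3. Generators with Known Reduction Modulo Two

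In $\mathbb F_2\langle a,b\rangle$ we use the Ihara bracket of level one, for which $D_\theta a=0$ and $D_\theta b=[b,\theta]$. Put
$$\theta_1=[a^2,b],\qquad\theta_{n+1}=\{[a,b],\theta_n\}.$$
Then $\theta_n$ has degree $n$ in $b$. The *depth* of a word in $e_0,e_1,e_+$ is its total degree in $e_1$ and $e_+$.

**Theorem 3.1.** *For every odd $n$, the generator $\sigma_{2n+1}$ can be chosen so that $\psi_{\sigma_{2n+1}}\in\mathbb Z_{(2)}\langle e_0,e_1,e_+\rangle$ and*
$$\psi_{\sigma_{2n+1}}\equiv\theta_n(e_0,e_1)+(\text{terms of depth}>n)\pmod2.$$

*Proof.* It suffices to find an element of $\mathfrak u_{2n+1}\otimes\mathbb Q_2$ with these properties over $\mathbb Z_2$. The conditions are 2-adically open, and the rational elements outside $[\mathfrak u,\mathfrak u]$ are dense.

*Step 1: coordinates on the étale path space.* Let $X=\mathbb P^1\setminus\{0,\pm1,\infty\}$, based at the tangent vector $\vec1$ at 0. Let $p$ be the straight path to 1, and let $\eta$ be the positive half-turn from $\vec1$ to $-\vec1$. The group $\pi_1(X(\mathbb C))$ is free on three loops:

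- the loop $g_0$ around 0;
- the loop $g_1$ around 1, reached along $p$;
- the loop $g_{-1}=\eta^{-1}\nu(g_1)\eta$, where $\nu$ is the map $t\mapsto-t$.

In the unipotent completion over $\mathbb Q_2$, the path $\eta g_0^{-1/2}$ is Galois invariant. So $\nu$ induces a Galois equivariant involution which fixes $g_0$ and sends $g_1$ to $g_0^{1/2}g_{-1}g_0^{-1/2}$. Define coordinates by
$$g_0=e^{4e_0},\qquad g_1=e^{-4e_1},\qquad g_{-1}=e^{-2e_0}e^{-4e_{-1}}e^{2e_0}.$$
The involution is then the bar.

Use $p$ to identify the path space with $\mathbb Q_2\langle\langle e_0,e_1,e_{-1}\rangle\rangle$. An element $\gamma\in\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$ with cyclotomic character $\chi$ acts by
$$P\longmapsto h\,P\big(\chi e_0,\ \chi h^{-1}e_1h,\ \chi\bar h^{-1}e_{-1}\bar h\big),\tag{3.1}$$
where $h=p^{-1}\gamma(p)$ lies in the pro-2 completion of $\pi_1$. Complex conjugation acts by $(-1)^E$, where $E$ is the degree operator.

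The Galois action factors through the motivic Galois group of the Betti fibre functor [4]. Let $\mathfrak g$ be the Lie algebra of operators by which that group acts, over $\mathbb Q_2$. The Betti functor is isomorphic to its associated graded by an isomorphism that induces the identity on graded pieces. Hence:

(∗) *If $\rho(\varphi)\in\mathfrak g$ and $\varphi$ has no terms of degree $<m$, where $m\ge1$, then its term of degree $m$ is $\psi_\sigma$ for some $\sigma\in\mathfrak u_m\otimes\mathbb Q_2$.*

*Step 2: one Galois element.* Take $\gamma$ with $\chi=5$. Consider the functions $t$, $1-t$ and $1+t$ at the ends of $p$. They show that the exponent sums of $g_0$ and $g_1$ in $h$ vanish, and that the exponent sum $m$ of $g_{-1}$ is, up to sign, the Kummer cocycle of 2. Since $\gamma(\sqrt2)=-\sqrt2$, the 2-adic integer $m$ is odd.

Let $L=\mathbb Z_2\langle\langle e_0,e_1,e_{-1}\rangle\rangle$. All $g_i$ lie in $1+4L$, and multiplication in $1+4L$ is additive modulo 16. Moreover $v_2(2^j/j!)$ is the sum of the binary digits of $j$. Therefore
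$$h\equiv1+m(g_{-1}-1)\equiv1-4me_{-1}+8e_{-1}^2+8\sum_{j\ge0}\mathrm{ad}(e_0)^{2^j}e_{-1}\pmod{16L}.$$

By (3.1), $\gamma=1+4M$ for an operator $M$ on $L$ with
$$M(1)=(h-1)/4,\qquad M\equiv E+\rho(e_{-1})\pmod 2.$$
The operator $\log\gamma/\log5$ lies in $\mathfrak g$ and has the form $E+\rho(\mu)$. We have $\frac14\log\gamma\equiv M-2M^2\pmod4$, and $\frac14\log5$ is a unit. Evaluating at 1 gives $\mu\in L$ and
$$\mu\equiv\kappa e_{-1}+2[e_1,e_{-1}]+2\sum_{j\ge0}\mathrm{ad}(e_0)^{2^j}e_{-1}\pmod{4L}.\tag{3.2}$$
Here $\kappa e_{-1}$ is the exact linear term of $\mu$, and $\kappa$ is odd.

Split $\mu=\mu^++\mu^-$ into its parts of even and odd degree. Conjugating by $(-1)^E$ shows that $E+\rho(\mu^+)$ and $\rho(\mu^-)$ both lie in $\mathfrak g$.

*Step 3: the recursion.* Let $L'=\mathbb Z_2\langle\langle e_0,e_1,e_+\rangle\rangle\supset L$. Since $e_{-1}=2e_+-e_1$, the bar is the identity modulo $2L'$. The formula
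$$D_\psi e_+=[e_+,\bar\psi]+\big[e_1,\tfrac12(\psi-\bar\psi)\big]$$
then shows that $L'$ is closed under the Ihara bracket. Modulo $2L'$, the bracket of two series in $e_0,e_1$ is their bracket of level one.

By (3.2),
$$\mu^+/2\equiv\xi:=[e_0,e_1]\pmod{2L'},\qquad\varphi_0:=\tfrac12(\mu^-+\kappa e_1)\in L'.$$
On series with terms of odd degree only, define
$$\Delta\varphi=\tfrac12(E-1)\varphi+\{\mu^+/2,\varphi\},\qquad\varphi_{n+1}=(\Delta-n)\varphi_n .$$
Each $\varphi_n$ lies in $L'$ and has no terms of degree $<2n+1$. Since $\Delta e_1=0$, we have $\rho(\varphi_n)\in\mathfrak g$ for $n\ge1$.

Let $\alpha_n$ and $\beta_n$ be the terms of $\varphi_n$ of degrees $2n+1$ and $2n+3$. Modulo $2L'$,
$$\alpha_{n+1}\equiv\beta_n+\{\xi,\alpha_n\},\qquad\beta_{n+1}\equiv\{\xi,\beta_n\}.$$
It follows that
$$\alpha_{n+2}\equiv\{\xi,\{\xi,\alpha_n\}\}.\tag{3.3}$$
By (3.2), $\alpha_1\equiv\mathrm{ad}(e_0)^2e_1=\theta_1(e_0,e_1)$ up to terms of depth $\ge2$. Hence, for odd $n$, we have $\alpha_n\equiv\theta_n(e_0,e_1)$ up to terms of depth $>n$. By (∗), $\alpha_n$ comes from $\mathfrak u_{2n+1}\otimes\mathbb Q_2$. ∎

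**Remark 3.2.** Since $\alpha_0=\kappa e_+$, formula (3.3) shows that for even $n$ the reduction of $\alpha_n$ has no term of depth $n$. This is why $\sigma_5,\sigma_9,\dots$ are absent from Theorem 1.2.

## 4. Dyck Words and the Proof of Theorem 1.2

Fix generators as in Theorem 3.1. Take $I=\{3,7,11,\dots\}$ and $R=\mathbb Z_{(2)}$, and replace $Z$ by $\mathrm{pr}(Z)$. In the subscripts $2n+1$ and $2m+1$ below, $n$ and $m$ are odd.

By Proposition 2.2 and Nakayama's lemma, it suffices to prove that the coefficients of $Z$ span $\bar\Lambda=\Lambda/2\Lambda$. In positive weight, (1.2) gives an isomorphism
$$(\partial_1,\partial_3,\partial_7,\dots):\ \bar\Lambda\ \xrightarrow{\ \sim\ }\ \mathfrak c/2\mathfrak c\ \oplus\ \bar\Lambda\oplus\bar\Lambda\oplus\cdots .$$
Note that $\partial_1$ takes values in $\mathfrak c/2\mathfrak c$, which does not embed in $\bar\Lambda$.

We will pass to leading terms twice. If the leading terms of a family span a finite-dimensional graded vector space, then so does the family.

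### 4.1. Leading terms for the depth

Grade $\Lambda$ by $\delta(f_1)=1$ and $\delta(f_{2n+1})=n$. Then $\delta$ is congruent to the weight modulo 2.

Consider a word with $r$ letters $b$. By induction using (2.2), (2.3) and Theorem 3.1:

- its coefficient in $Z$, taken in $\bar\Lambda$, has $\delta\le r$;
- its coefficient in $c$, taken in $\mathfrak c/2\mathfrak c$, has $\delta\le r-1$.

Keep only the components for which equality holds, and retain the names $Z,u,c$. The words of $c$ have $r$ even, so $c$ is now exactly the part of $u$ with coefficients of odd weight. The equations become
$$\partial_{2n+1}Z=Z\,\theta_n(a,u),\qquad\partial_1Z=Zc,\qquad\partial_{2n+1}c=[u,\theta_n(a,u)]^{\rm ev},\qquad\partial_1c=0.\tag{4.1}$$

### 4.2. Five new letters

We use Lazard elimination in characteristic 2. It says that if $t,s_1,\dots,s_j$ are free generators, then $t^2$, the $s_i$ and the $[t,s_i]$ freely generate a subalgebra. Apply this first with $t=a$ and then with $t=b$. We find that
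$$A=a^2,\qquad B=b^2,\qquad z=[a,b],\qquad y=[A,b],\qquad x=[a,B]$$
freely generate a subalgebra $\mathcal F\subset\mathbb F_2\langle a,b\rangle$. It is stable under $\mathrm{ad}\,a$ and $\mathrm{ad}\,b$. The table records their action and defines two gradings on $\mathcal F$.

| | $A$ | $B$ | $z$ | $y$ | $x$ |
|---|---|---|---|---|---|
| $\mathrm{ad}\,a$ | $0$ | $x$ | $y$ | $[A,z]$ | $[A,B]$ |
| $\mathrm{ad}\,b$ | $y$ | $0$ | $x$ | $[A,B]$ | $[z,B]$ |
| order | 1 | 1 | 0 | 1 | 1 |
| height | $-1$ | 1 | 0 | 0 | 0 |

Neither derivation lowers the order. The order-preserving part of $\mathrm{ad}\,a$ lowers the height by one, and that of $\mathrm{ad}\,b$ raises it by one.

**Lemma 4.1.** *We have $\theta_n\in\mathcal F$ and $\theta_n\equiv\mathrm{ad}(z)^{n-1}y$ modulo order $\ge2$. Moreover*
$$[b,\theta_n]\equiv[A,\mathrm{ad}(z)^{n-1}B]+[a,q_n]\quad\text{modulo order}\ge3,$$
*where $q_n\in\mathcal F$ has order $\ge2$ and its part of order 2 has height 1.*

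*Proof.* Put $D=D_z$ and $D_n=D_{\theta_n}$, so that $D_{n+1}=[D,D_n]$. From $Db=[a,B]$ we find
$$DA=0,\qquad DB=[B,z],\qquad Dz=[A,B],\qquad Dy=[A,x],\qquad Dx=[x,z]+[B,y].$$
Next, $D_1b=[A,B]$ and $D_{n+1}b=DD_nb+[a,[B,\theta_n]]$. Hence
$$D_nb=[A,D^{n-1}B]+[a,q_n],\qquad q_1=0,\quad q_{n+1}=Dq_n+[B,\theta_n].$$
Also $\theta_{n+1}=D\theta_n+[a,D_nb]+[z,\theta_n]$. The derivation $D$ never lowers the order, and it raises the order of words in $y$ and $z$. Its order-preserving part preserves the height. All the claims now follow by induction on $n$. ∎

By (4.1), $Z$ and $\omega:=u-b=Z^{-1}[b,Z]$ are series in the five letters. Say that a series has *excess $\ge j$* if the coefficient of every word of order $e$ has $f$-length at most $e-j$.

We claim that $Z$ has excess $\ge0$ and that $c$ has excess $\ge1$. Suppose this is known for $Z$ below some weight. The substitution $b\mapsto u$ fixes $A$ and sends
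$$z\mapsto z+[a,\omega],\qquad y\mapsto y+[A,\omega],\qquad B\mapsto Z^{-1}BZ,\qquad x\mapsto[a,Z^{-1}BZ].$$
So, below that weight, it sends elements of order $\ge j$ to series of excess $\ge j$. Lemma 4.1 and (4.1) then give the claim in the next weight.

Keep only the components of maximal allowed length: length $e$ for $Z$ and $\omega$, and length $e-1$ for $c$. By induction, $Z$ and $c$ then have height 0, and $\omega$ has height 1.

Finally, project to
$$Q=\mathcal F/(x,[A,z]).$$
Its monomials are the words in $A,B,y,z$, where $A$ and $z$ commute. The order-preserving part of $\mathrm{ad}\,a$ vanishes in $Q$. Keeping the same names once more, we arrive at
$$\begin{aligned}\partial_{2n+1}Z&=Z\ \mathrm{ad}(z)^{n-1}\big(y+[A,\omega]\big),&\qquad\partial_1Z&=Zc,\\ \partial_{2n+1}c&=\big[A,\ \mathrm{ad}(z)^{n-1}(Z^{-1}BZ)\big]^{\rm ev},&\partial_1c&=0.\end{aligned}\tag{4.2}$$

### 4.3. The spanning argument

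Write $Z_V$ for the coefficient of a monomial $V$ of $Q$. Call $V$ a *Dyck word* if it has height 0 and all its left factors have height $\ge0$. Call a Dyck word *good* if $z$ is not a right factor of it. A Dyck word never has $A$ as a left factor, and its right factors of height 0 are again Dyck words.

**Proposition 4.2.** *The coefficients $Z_V$ with $V$ good span $\bar\Lambda$.*

*Proof.* Let $\mathcal D$ be their span in weight $w>0$. Assume the proposition in smaller weights.

*Step 1: $\mathcal D$ contains $\bar\Lambda f_k$ in weight $w$, for every $k\in I$.* Let $V$ be good. Then $P=Vz^{n-1}y$ is good. A Dyck word ending in $y$ has $A$ neither as a left nor as a right factor, so it does not occur in any commutator with $A$. Hence (4.2) gives $\partial_1Z_P=0$ and
$$Z_P=Z_Vf_{2n+1}+\sum_{m<n}Z_{Vz^{n-m}}f_{2m+1}.$$
No term with $m>n$ occurs, because $V$ is good. Step 1 follows by induction on $n$.

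*Step 2: $\partial_1\mathcal D$ is all of $\mathfrak c/2\mathfrak c$ in weight $w-1$.* By Lemma 2.1 and the induction hypothesis, this space is spanned by the products
$$Z_V\cdot(Z_{V'}f_{2n+1}),\tag{4.3}$$
where $V$ and $V'$ are good and $Z_{V'}$ has even weight. Consider the good word
$$P=Vz^{n-1}BV'A .$$
Its nonempty right factors of height 0 have the form $V_2BV'A$. So
$$\partial_1Z_P=\sum_{V_1V_2=Vz^{n-1}}Z_{V_1}\cdot c_{V_2BV'A}.$$
There are two kinds of terms.

Suppose first that $V_2=z^j$. Then $j\le n-1$, since $V$ is good. We need the coefficient of $z^jBV'$ in $z^iZ^{-1}BZz^l$. Since $V'$ is good, $l=0$. The factor contributed by $Z^{-1}$ has height 0, so it is a power of $z$. Such a word has order 0, so its coefficient has length 0 and the word must be empty. By (4.2),
$$c_{z^jBV'A}=\begin{cases}Z_{V'}f_{2j+3}&(j\text{ even}),\\0&(j\text{ odd}).\end{cases}$$
The term $j=n-1$ is (4.3). The other terms are multiples of $Z_{V'}f_{2m+1}$ with $m<n$.

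Suppose next that $V_2$ has positive order. By (4.2), $c_{V_2BV'A}$ is a sum of elements $Gf_k$, where $k\in I$ and $G$ has even weight. The length of $G$ is $\mathrm{order}(V_2)+\mathrm{order}(V')$, which exceeds the length of $Z_{V'}$.

Now use descending induction on the length of $Z_{V'}$ and, for a fixed length, ascending induction on $n$. This shows that every product (4.3) lies in $\partial_1\mathcal D$.

By Step 1, $\mathcal D$ contains the kernel of $\partial_1$. By Step 2, it maps onto the target of $\partial_1$. Hence $\mathcal D=\bar\Lambda_w$. ∎

*Proof of Theorem 1.2.* By Proposition 4.2 and the reductions above, the coefficients of $\mathrm{pr}(Z)$ span $\Lambda$. Thus $\mathrm{pr}(\mathcal T)=\mathcal K'$. By (1.2), $\mathcal K'$ contains every word in $f_3,f_7,f_{11},\dots$, so it contains $\mathrm{pr}(\mathcal Z)$. For even $w$ we have $\mathfrak c_{w-1}=\Lambda_{w-1}$, and (1.2) gives the recurrence. ∎

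**Example 4.3.** In weight 7 the good words $z^2y$, $BAy$ and $yBA$ give a basis of $\bar\Lambda_7$. The lattice $\Lambda_7$ has basis $f_7$, $f_3f_1f_3$ and $2f_3f_3f_1$. The factor 2 shows why we reduce modulo $2\Lambda$ instead of reducing the coefficients of $f$-words.

## 5. Dimension Computation of MTVs

### 5.1. The layer of maximal depth

*Proof of Theorem 1.3.* Grade $\mathcal K$ by $e=\text{weight}-2\cdot\text{length}$, and indicate this grading by superscripts. Note that $e$ has the parity of the weight. Appending $f_k$ changes $e$ by $k-2$. Induction in (1.2) shows that $e\ge0$ on $\mathcal K$ and $e\ge1$ on $\mathfrak c$. Since $\mathcal T\subseteq\mathcal K$, we get $d_{w,r}=0$ for $r>w/2$.

In the two lowest degrees, (1.2) reads
$$\mathcal K^0=\mathbb Q\oplus\mathcal K^1f_1,\qquad\mathcal K^1=\mathcal K^0f_3\oplus(\mathcal K^1\cdot\mathcal K^1)f_1 .\tag{5.1}$$
So $\mathcal K^0$ and $\mathcal K^1$ involve only $f_1$ and $f_3$, and they lie in $\mathcal K'$. By Theorem 1.2, $\mathcal T$ projects onto both. A word with $n$ letters $f_3$ has weight $4n$ if it occurs in $\mathcal K^0$, and weight $4n-1$ if it occurs in $\mathcal K^1$. Therefore
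$$d_{4n,2n}=\dim\mathcal K^0_{4n}=\dim\mathcal K^1_{4n-1}=d_{4n-1,2n-1},$$
and $d_{2r,r}=0$ for odd $r$.

By Lemma 2.1, $\mathcal K$ is a polynomial algebra. Let $\mathfrak m$ be the span of its generators with $e=1$. Then
$$\mathcal K^1\cong\mathcal K^0\otimes\mathfrak m,\qquad\mathcal K^1\cdot\mathcal K^1\cong\mathcal K^0\otimes\mathrm{Sym}^2\mathfrak m .$$
Let $N(q)$ and $M(q)$ be the Hilbert series of $\mathcal K^0$ and $\mathfrak m$, where $q$ counts the letters $f_3$. Then (5.1) gives
$$N=1+NM,\qquad NM=qN+\tfrac12N\big(M(q)^2+M(q^2)\big).$$
Hence $M=W$ and $N=1/(1-W)$. This proves the dimension formula.

Now suppose that $F(s,t)=\sum d_{w,r}s^wt^r$ is D-finite. By Lipshitz's theorem [8], the diagonal of $F(s,t^2)$ is D-finite. That diagonal is $N(t^4)$. A D-finite function has only finitely many singular points. So $Y=1/N=1-W$ continues meromorphically along all but finitely many rays from 0.

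By (1.3), $Y(q^2)=Y(q)^2+2q$. Thus $Y(q^{2^j})$ is a polynomial in $q$ and $Y(q)$ for every $j$. For large $j$, some $2^j$-th root of unity lies on a ray along which $Y$ continues. It follows that $Y$ continues meromorphically along the positive real axis.

On the other hand, $W\ge q+W^2/2$ at every positive $q$ where $W$ converges. So the radius of convergence $q_0$ is at most $1/2$, and $W\le2$ on $[0,q_0)$. By Pringsheim's theorem $q_0$ is a singular point of $W$. It is not a pole, because $W$ is bounded on $[0,q_0)$. This is a contradiction. ∎

The first values are as follows.

| $w$ | 3, 4 | 7, 8 | 11, 12 | 15, 16 | 19, 20 | 23, 24 | 27, 28 |
|---|---|---|---|---|---|---|---|
| $d_{w,\lfloor w/2\rfloor}$ | 1 | 2 | 4 | 9 | 20 | 46 | 106 |

Deligne's basis of Euler sums is compatible with the depth, and its indices form a regular language. MTVs have no such basis.

**Corollary 5.1.** *Suppose that a set of MTVs is a basis of $\mathcal T$, and that for every $r$ its members of depth $\le r$ span the part of $\mathcal T$ of depth $\le r$. Then their words in $a,b$ do not form a regular language, or even an unambiguous context-free language.*

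*Proof.* Otherwise $\sum d_{w,r}s^wt^r$ would be algebraic by the Chomsky–Schützenberger theorem, and hence D-finite. ∎

### 5.2. The dimensions in Theorem 1.2

Put $v(t)=t+t^3/(1-t^4)$ and $H(t)=\sum b_wt^w$. Factor $H=H_0H_1$, where $H_0$ and $H_1$ are the Hilbert series of the polynomial algebras on the generators of $\mathcal K'$ of even and of odd weight.

**Corollary 5.2.** *The numbers $b_w$ are determined recursively by*
$$(1-v)H=1-tH_0,\qquad H_0(t)^{-2}=t^2+\big(1-v(t)^2\big)H_1(t^2).$$
*In particular $\limsup_w(\dim\mathcal T_w)^{1/w}>1.4$.*

*Proof.* The ideal $\mathfrak c$ has Hilbert series $H-H_0$, so the first equation is (1.2). Multiply it by its image under $t\mapsto-t$, and use $H_1(t)H_1(-t)=H_1(t^2)$. This gives the second equation.

At $t=\sqrt{0.51}$ we have $v^2>1.455$ and $H_1(t^2)\ge1/(1-t^6)>1.152$. If $H$ converged there, the second equation would make $H_0^{-2}$ negative. So $\limsup b_w^{1/w}\ge0.51^{-1/2}>1.4$. ∎

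**Remark 5.3.** Theorem 1.2 supports the expectation that $\mathcal T=\mathcal K$. This equality would give both parts of (1.1) modulo $\zeta(2)$. It remains open.
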